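\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The $4/3$ Law for the Capacity-Achieving Input\\ of the Vector Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal input of the scalar Gaussian channel with amplitude constraint $A$ has order $A^{4/3}$ mass points. Abbott and Machta conjectured that the generic order in $d$ dimensions is $A^{4d/3}$. For every compact constraint set with nonempty interior, we prove a lower bound of this order, with a constant that is exact when $d=1$. An upper bound cannot hold for every set, since a ball gives infinite support. We prove the law in both directions, for every such set, once a generic smooth input cost is added. The cost may be fixed or exponentially small. Without any cost, we show that the optimal output is uniform up to $\exp(-(\frac12-o(1))(3\pi s/2)^{2/3})$ at distance $s\asymp A$ from the boundary. This exponent is attained for every convex polytope, and hence for every MIMO channel with per-antenna amplitude constraints: near a facet, the optimal input concentrates on exponentially thin parallel layers.
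\end{abstract}

\section{Introduction}

Let $\Omega\subset[-1,1]^d$ be a compact set with nonempty interior, and consider the channel
\begin{equation}
Y=X+Z,\qquad Z\sim\mathcal N(0,I_d),\qquad X\in A\Omega .
\end{equation}
The case $\Omega=[-1,1]$ is the amplitude-constrained AWGN channel of Smith~\cite{smith}. A MIMO channel with matrix $H$ and per-antenna amplitude constraints corresponds, up to scale, to the polytope $\Omega=H[-1,1]^n$ of dimension $d=\operatorname{rank}H$. The capacity
\begin{equation}
C(A)=\max_{P_X:\,X\in A\Omega} I(X;Y)
\end{equation}
is achieved by a unique distribution $P_A^\star$. We ask how $K_A:=|\supp P_A^\star|$ grows with $A$, and how the mass of $P_A^\star$ is arranged.

\vspace{1em}
\noindent\textbf{Related Work:}
For the interval, $K_A$ is finite~\cite{smith}, and bounds of orders $A$ and $A^2$ were given in~\cite{dyps}. Wang~\cite{wang} proved that $K_A/A\to\infty$. He combined the flatness of the optimal output, due to Zhang~\cite{zhang}, with a limit on how flat a finite Gaussian mixture can be. This strategy later gave $A\sqrt{\log A}$~\cite{wbd} and then $A^{4/3}$~\cite{fbd}. Li~\cite{li} and Fan, Zou, Gao and Wang~\cite{fan} settled the scalar problem:
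\begin{equation}\label{eq:scalar}
K_A\sim\frac3{4\pi}\Big(\frac{3\pi}2\Big)^{1/3}A^{4/3}.
\end{equation}
Their upper bounds rest on counting sign changes, a tool that is special to one dimension.

The conjecture behind \eqref{eq:scalar} was not confined to one dimension. Mattingly \emph{et al.}~\cite{mtam} observed the relation $I\approx\frac34\log K$ numerically. Abbott and Machta~\cite[Sec.~3]{am} noted that the scalar law gives $K\asymp A^{4d/3}$ for a cube, where the problem factorizes, and conjectured that this order is generic. For a ball with $d\ge2$ the optimal input lives on spheres~\cite{sb,rc}, so $K_A=\infty$ and some genericity is necessary. For general sets the support is known to be thin~\cite{chk,dgps}, and $C(A)\le\log K_A$ gives $K_A\ge cA^d$. We know of no published bound of the conjectured order for general sets, in either direction. Randomness has recently been used to bound the number of atoms in a related multivariate problem, nonparametric maximum likelihood for Gaussian mixtures~\cite{jiang,hsw}.

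\vspace{1em}
\noindent\textbf{Our Contributions:}
We prove the lower half of the conjecture for every $\Omega$, and both halves under a generic input cost. Let $U_k,U_k'$ be independent and uniform on $[-1,1]$, and put
\begin{equation}\label{eq:b}
b(\xi)=\sum_{k\in\mathbb Z^d}e^{-\sqrt{|k|}}\big(U_k\cos(k\cdot\xi)+U_k'\sin(k\cdot\xi)\big).
\end{equation}
For a realization of $b$ and $0\le\varepsilon\le1$, consider
\begin{equation}\label{eq:cost}
F(\varepsilon b)=\max_{P_X:\,X\in A\Omega}\big\{I(X;Y)+\varepsilon\,\E\, b(X/A)\big\}.
\end{equation}
This is the Lagrangian form of an average cost constraint with cost $-b$. Let $K_{A,\varepsilon}$ be the support size of its unique maximizer. Write $D(\xi)=\dist(\xi,\R^d\setminus\Omega)$, and let $\omega_d$ be the volume of the unit ball.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\Omega\subset[-1,1]^d$ be compact with nonempty interior.
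\begin{enumerate}
\item[(a)] The capacity-achieving input satisfies
\begin{equation}\label{eq:lower}
\liminf_{A\to\infty}\frac{K_A}{A^{4d/3}}\ \ge\ \frac{\omega_d}{(4\pi)^d}\int_\Omega\Big(\frac{3\pi}2D(\xi)\Big)^{d/3}d\xi .
\end{equation}
\item[(b)] There are $c,C>0$, depending only on $\Omega$, such that for all large $A$ and each $\varepsilon\in[e^{-A^{2/3}},1]$, with probability at least $1-Ce^{-A^{2/3}}$,
\begin{equation}\label{eq:twosided}
cA^{4d/3}\le K_{A,\varepsilon}\le CA^{4d/3}.
\end{equation}
On this event the maximizer has $I(X;Y)=\frac34\log K_{A,\varepsilon}+O(1)$. The lower bound in \eqref{eq:twosided} holds for every realization of $b$ and every $\varepsilon\in[0,1]$.
\end{enumerate}
\end{theorem}

For $\Omega=[-1,1]$, the right side of \eqref{eq:lower} is the constant in \eqref{eq:scalar}. The cube shows that the exponent in (a) is the best possible in every dimension. For fixed $\varepsilon>0$ and $A=\sqrt n$, which corresponds to $n$ repeated measurements, the Borel--Cantelli lemma gives \eqref{eq:twosided} for almost every cost and all large $n$. The upper bound does use the randomness of the cost, and we do not prove one for $\varepsilon=0$.

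Two further results concern the capacity-achieving input itself. Theorem~\ref{thm:flat} gives a rate at which its output becomes uniform, valid for every $\Omega$. Theorem~\ref{thm:layers} shows that this rate is exact near the facets of every convex polytope, and locates the input there.

\vspace{1em}
\noindent\textbf{Organization:}
Section~\ref{sec:notation} records the optimality conditions. Section~\ref{sec:flat} states the results on the output and on the layers. Section~\ref{sec:approx} turns flatness into a bound on each mass point, and Section~\ref{sec:upper} states the upper bound. Section~\ref{sec:mainproof} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendix.

\section{Preliminaries and Notation}\label{sec:notation}

Let $\phi$ be the standard Gaussian density, in the dimension of its argument, and let $\phi_2=\phi*\phi$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(dx)$, and $B(x,r)$ for a closed ball. Throughout, $A$ is large. The positive constants $c,C$ may change from line to line and may depend on fixed parameters, but not on $A$, $\varepsilon$ or $b$. The symbol $\tau$ stands for any bound of the form $Ce^{-cA^{2/3}}$, so it absorbs powers of $A$. A signed measure $\delta$ is \emph{locally bounded} if $|\delta|(B(x,1))\le C$ for all $x$. In that case $\phi*\delta$ and its gradient are bounded.

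Let $P$ be the maximizer in \eqref{eq:cost}, and normalize it as
\[
\mu=(2\pi e)^{d/2}e^{F(\varepsilon b)}P,\qquad f=\phi*\mu,\qquad v=\phi*\log f .
\]
The usual optimality conditions~\cite{smith,chk} read
\begin{equation}\label{eq:kkt}
v(x)\ge\varepsilon b(x/A)\ \text{ on }A\Omega,\qquad v(x)=\varepsilon b(x/A)\ \text{ on }\supp\mu .
\end{equation}

\begin{lemma}\label{lem:basic}
The measure $\mu$ is locally bounded, and there is a constant $R_0$ such that $\mu(B(x,R_0))\ge c$ for all $x\in A\Omega$. Moreover, $\mu(\R^d)\asymp A^d$ and $|\log f(y)|+|\nabla\log f(y)|\le C(A+|y|)^2$.
\end{lemma}
\begin{IEEEproof}
At a support point $x$ we have $C\ge v(x)\ge\log\mu(B(x,2))-C$, which gives local boundedness. For $x\in A\Omega$, Jensen's inequality gives $\phi_2*\mu(x)\ge e^{v(x)}\ge c$. By local boundedness, the mass outside $B(x,R_0)$ contributes at most $c/2$ if $R_0$ is large. This gives the second claim, and the third follows. The last claim holds because $\mu$ has mass $\asymp A^d$ and is supported in $B(0,CA)$.
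\end{IEEEproof}

\section{Convergence of the Capacity-Achieving Output}\label{sec:flat}

Define the local frequency
\[
q(y)=\Big(\frac{3\pi}2\,\dist(y,\R^d\setminus A\Omega)\Big)^{1/3}.
\]

\begin{theorem}\label{thm:flat}
Let $E$ be a compact subset of the interior of $\Omega$.
\begin{enumerate}
\item[(a)] If $\varepsilon=0$, then uniformly for $y\in AE$,
\begin{equation}\label{eq:flat}
|f(y)-1|\le\exp\big(-(\tfrac12-o(1))\,q(y)^2\big).
\end{equation}
\item[(b)] For every $\varepsilon\in[0,1]$ and every realization of $b$, there is a measure $\rho$ on $\R^d$ with density between $c$ and $C$ such that $|f-\phi*\rho|\le\tau$ on $AE$. If $\varepsilon=0$, then $\rho$ is Lebesgue measure.
\end{enumerate}
\end{theorem}

As in the scalar papers~\cite{fbd,fan}, we test \eqref{eq:kkt} against a wide Gaussian weight. Like~\cite{fan}, we also use that $\nabla v$ vanishes at interior support points. Moving the weight through the convolution produces a dilation $e^{i\Theta}$ of the output. The two conditions together then give a quadratic form with symbol $\cos\theta+\lambda\theta\sin\theta$. For large $\lambda$ this is positive on any given compact subset of $(-\pi,\pi)$, which is the source of the constant $3\pi/2$. No ordering of the support is needed.

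The exponent in \eqref{eq:flat} is attained. Let $S_A$ be the support of the optimal input of the scalar channel with input interval $[0,2A]$.

\begin{theorem}\label{thm:layers}
Let $\varepsilon=0$, $d\ge2$, and let $\Omega$ be a convex polytope. Fix a facet, and let $x_1$ denote the distance from $x\in A\Omega$ to the hyperplane of the corresponding facet of $A\Omega$. Every point in the relative interior of the facet has a neighborhood $\mathcal U$ with the following properties.
\begin{enumerate}
\item[(a)] The optimal input concentrates on the hyperplanes at the depths $S_A$:
\[
P_A^\star\big\{x\in A\,\mathcal U:\ \dist(x_1,S_A)>e^{-cA^{2/3}}\big\}\le e^{-cA^{2/3}}.
\]
\item[(b)] For every $\xi\in\mathcal U$ interior to $\Omega$,
\[
\sup_{y\in B(A\xi,\sqrt A)}|f(y)-1|=\exp\big(-(\tfrac12+o(1))\,q(A\xi)^2\big).
\]
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:basic}, the probability of $A\,\mathcal U$ is bounded away from zero. By the scalar spacing law~\cite{fan}, this region meets $\Theta(A^{4/3})$ layers, and their spacing near $A\xi$ is $(2\pi+o(1))/q(A\xi)$.

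\section{Approximation Limits for Gaussian Mixtures}\label{sec:approx}

A Gaussian mixture that is very flat near a point cannot have a heavy component there. The next statement is a $d$-dimensional form of the deconvolution bound in~\cite[Lemma~6]{fbd}.

\begin{lemma}\label{lem:deconv}
Fix $0<t<1$. Let $\delta$ be locally bounded, let $Q\asymp A^{1/3}$, and suppose that $|\phi*\delta|\le e^{-Q^2/2}$ on $B(a,\frac12\sqrt A)$. Then
\begin{equation}\label{eq:fourier}
\Big|\int e^{ik\cdot x}\,e^{-(1-t)|x-a|^2/2}\,d\delta(x)\Big|\le\tau\qquad\text{for }|k|\le tQ .
\end{equation}
If $\delta=\nu-\rho$, where $\nu\ge0$ and $\rho$ has density between $0$ and $M$, then
\begin{equation}\label{eq:atom}
\nu(\{a\})\le\frac M{\omega_d}\Big(\frac{4\pi}{tQ}\Big)^d+\tau .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $a=0$. The integrand in \eqref{eq:fourier} equals $\phi*g_k$, where
\[
g_k(y)=t^{-d/2}\exp\Big(\frac{|k|^2+2ik\cdot y-(1-t)|y|^2}{2t}\Big).
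\]
The integral is therefore $\int g_k\,(\phi*\delta)$, whose modulus is at most $Ce^{tQ^2/2}(e^{-Q^2/2}+e^{-cA})\le\tau$.

Next let $g(x)$ be the squared modulus of the average of $e^{ik\cdot x}$ over $|k|\le tQ/2$. It is an average of waves with $|k|\le tQ$. It satisfies $g\ge0$, $g(0)=1$ and, by Plancherel's theorem, $\int g=\omega_d^{-1}(4\pi/(tQ))^d$. Averaging \eqref{eq:fourier} gives \eqref{eq:atom}.
\end{IEEEproof}

\section{Sparsity under a Generic Cost}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For each $\varepsilon\in[e^{-A^{2/3}},1]$, we have $K_{A,\varepsilon}\le CA^{4d/3}$ with probability at least $1-Ce^{-A^{2/3}}$.
\end{theorem}

If the support were much larger, we could shift mass within it while changing the output very little. The optimal value $F$ would then have a very large second derivative in some Fourier coefficient of the cost. But $F$ is convex and Lipschitz in each coefficient, so large second derivatives are rare. The averaging over one coefficient at a time is in the spirit of Wegner's estimate~\cite{wegner}. The proof uses no regularity of the boundary of $\Omega$.

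\section{Proof of the Main Result}\label{sec:mainproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For the lower bounds we may assume that the support is finite.

(a) Fix $0<t<1$ and a continuous function $0\le\psi\le1$ with compact support in the interior of $\Omega$. By Theorem~\ref{thm:flat}(a), Lemma~\ref{lem:deconv} applies to $\delta=\mu-dx$ with $Q=tq(a)$, uniformly for $a\in A\supp\psi$. Hence
\[
K_A\ge\int\frac{\psi(a/A)}{\mu(\{a\})}\,d\mu(a)\ge(1-o(1))\,\frac{\omega_d\,t^{2d}}{(4\pi)^d}\int\psi(a/A)\,q(a)^d\,d\mu(a).
\]
The function $A^{-d/3}\psi(a/A)q(a)^d$ is a fixed continuous function of $a/A$. Since $f\to1$ in the interior, replacing $d\mu$ by $da$ changes the last integral by $o(A^{4d/3})$. Now let $A\to\infty$, then $t\uparrow1$ and $\psi\uparrow1$.

(b) Let $E$ be a closed ball in the interior of $\Omega$. Apply Theorem~\ref{thm:flat}(b) on a slightly larger ball, and Lemma~\ref{lem:deconv} with $Q=cA^{1/3}$. Every point of $AE$ then has $\mu$-mass at most $CA^{-d/3}$. Lemma~\ref{lem:basic} gives $\mu(AE)\ge cA^d$, so $K_{A,\varepsilon}\ge cA^{4d/3}$. The upper bound is Theorem~\ref{thm:upper}. Finally, $I(X;Y)=\log\mu(\R^d)+O(1)=d\log A+O(1)$.
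\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

For every compact constraint set with nonempty interior, the Gaussian channel satisfies $C(A)\le\frac34\log K_A+O(1)$, and a generic smooth cost makes this relation an equality. The scalar frequency $(3\pi s/2)^{1/3}$ at depth $s$ controls the flatness of the optimal output in every dimension. Near a facet of a convex polytope it is the exact frequency of the optimal input across the layers.

It remains open whether $K_A=O(A^{4d/3})$ for every convex polytope when there is no cost. Theorem~\ref{thm:layers} determines the spacing between layers, but not the arrangement of mass within a layer. We also do not know whether \eqref{eq:flat} is attained throughout every convex body.

\appendix

We first prove two lemmas on Gaussian weights, and then Theorems~\ref{thm:flat}, \ref{thm:layers} and~\ref{thm:upper}.

\subsection{Gaussian Weights}

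Fix $\eta>0$, and put $\beta=\eta A^{-4/3}$ and $\chi(x)=e^{-\beta|x|^2}$. Let $\Theta$ be the self-adjoint operator on $L^2(\R^d)$ given by
\[
i\Theta=-\beta(2y\cdot\nabla+d),\qquad\text{so that}\qquad e^{it\Theta}g(y)=e^{-t\beta d}g(e^{-2t\beta}y).
\]
For a locally bounded $\delta$ and $0\le t\le1$, define
\[
G_t=\chi^{1/2-t}\,\phi*(\chi^t\delta),\qquad W=G_0=\sqrt\chi\;\phi*\delta,\qquad G'=\chi^{-1/2}\,\nabla\cdot\big(\phi*(\delta\nabla\chi)\big).
\]
The interpolation $G_t$ is taken from the scalar argument in~\cite[Lemma~3.1]{fan}. With $\gamma=(1-2t)\beta$, completing the square gives
\[
G_t(y)=(2\pi)^{-d/2}\int\exp\Big(-\frac{1+\gamma}2\Big|y-\frac x{1+\gamma}\Big|^2-\Big(\frac\beta2+O(\beta^2)\Big)|x|^2\Big)d\delta(x).
\]
Let $g$ be obtained from $G_t$ and $e^{i\Theta}W$ by a fixed number of differentiations, multiplications by coordinates, and linear combinations with bounded coefficients. For fixed $R,Q>0$, the formula shows that
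\begin{equation}\label{eq:tails}
|g(y)|\le e^{-\beta|y|^2/4}\quad(|y|\ge RA),\qquad |\hat g(k)|\le e^{-(1/2-o(1))|k|^2}\quad(|k|\ge QA^{1/3}).
\end{equation}
Splitting the integrals at these radii and using Plancherel's theorem, we get
\begin{equation}\label{eq:bern}
\big\||y|g\big\|\le RA\|g\|+e^{-\eta R^2A^{2/3}/5},\qquad \|\nabla g\|\le QA^{1/3}\|g\|+e^{-Q^2A^{2/3}/3}.
\end{equation}

\begin{lemma}\label{lem:dilation}
For every fixed $L>0$,
\[
\|G_1-e^{i\Theta}W\|+\|G'-i\Theta e^{i\Theta}W\|\le o(1)\|W\|+e^{-LA^{2/3}}.
\]
Moreover, $\|G_1-W\|\le4\eta\|W\|+\tau$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal R$ denote any combination of $\beta$, $\beta\Delta$, $\beta^2y\cdot\nabla$ and $\beta^2|y|^2$ with bounded coefficients. By \eqref{eq:bern} with $R,Q$ large,
\begin{equation}\label{eq:rem}
\|\mathcal Rg\|\le CA^{-2/3}\|g\|+e^{-2LA^{2/3}},\qquad\|\Theta g\|\le C\|g\|+e^{-2LA^{2/3}}.
\end{equation}
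The identity $x\,\phi(y-x)=(y+\nabla_y)\phi(y-x)$ gives
\begin{align*}
\partial_tG_t&=-\beta\big[\Delta+(1+\gamma)(2y\cdot\nabla+d)+(2\gamma+\gamma^2)|y|^2\big]G_t=(i\Theta+\mathcal R)G_t,\\
G'&=-2\beta(\nabla-\beta y)\cdot\big((1-\beta)y+\nabla\big)G_1=(i\Theta+\mathcal R)G_1 .
\end{align*}
Since $e^{it\Theta}$ is unitary, Duhamel's formula and Gr\"onwall's inequality turn the first line into
\[
\|G_1-e^{i\Theta}W\|\le CA^{-2/3}\|W\|+Ce^{-2LA^{2/3}}.
\]
The bound for $G'$ follows from the second line and \eqref{eq:rem}, applied to $G_1$ and to $G_1-e^{i\Theta}W$. Finally, \eqref{eq:bern} with $R=Q=1$ gives $\|e^{i\Theta}W-W\|\le\|\Theta W\|\le3\eta\|W\|+\tau$.
\end{IEEEproof}

\begin{lemma}\label{lem:coercive}
Let $\nu\ge0$ be locally bounded, and let $\rho$ have density between $c$ and $C$. Put $\delta=\nu-\rho$ and $u=\log\frac{\phi*\nu}{\phi*\rho}$, and suppose that $|u(y)|\le\Lambda(A+|y|)^2$ with $\Lambda\ge1$. If $\eta$ is small enough, depending only on the dimension and the bounds on $\nu$ and $\rho$, then
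\[
\int u\;\phi*(\chi\delta)\ \ge\ c\int\chi\,(\phi*\delta)^2-\Lambda\tau .
\]
\end{lemma}
\begin{IEEEproof}
For $-1<z\le C$ and $|s|\le\frac14$ we have
\begin{equation}\label{eq:elem}
(z+s)\log(1+z)\ge cz^2-Cs^2 .
\end{equation}
For $z\ge-\frac12$ this follows from $z\log(1+z)\ge cz^2$ and $|\log(1+z)|\le2|z|$. For $z<-\frac12$ the left side is at least $\frac14\log2$.

The integrand in the lemma is $\chi\,(\phi*\rho)\,(z+s)\log(1+z)$, where
\[
z=\frac{\phi*\delta}{\phi*\rho},\qquad s=\frac{G_1-W}{\sqrt\chi\;\phi*\rho}=\frac1{\phi*\rho(y)}\int\Big(\frac{\chi(x)}{\chi(y)}-1\Big)\phi(y-x)\,d\delta(x).
\]
On $|y|\le A$ we have $s=O(\beta A)=o(1)$, so \eqref{eq:elem} applies. The region $|y|>A$ contributes at most $\Lambda\tau$ in absolute value to each integral in the lemma. The left side is therefore at least $c\|W\|^2-C\|G_1-W\|^2-\Lambda\tau$, with $c,C$ independent of $\eta$. Now use the last bound of Lemma~\ref{lem:dilation}.
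\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:flat}}

\begin{IEEEproof}[Proof of part (b)]
We first construct $\rho$. For $2\pi$-periodic functions on $\R^d$, the norms $|g|_s=\sum_k|\hat g(k)|e^{s\sqrt{|k|}}$, $s\ge0$, are submultiplicative, and $|b|_{3/4}\le C$. Let $\mathsf G$ multiply $\hat g(k)$ by $e^{-|k|^2/(2A^2)}$. This is convolution with $\phi$, written in the variable $\xi=x/A$. Let $\mathsf R$ multiply $\hat g(k)$ by $e^{|k|^2/(2A^2)}$ if $|k|\le(A^2/2)^{2/3}$, and by zero otherwise. The latter multiplier is at most $e^{\sqrt{|k|}/4}$ and tends to $1$ for each $k$. Therefore
\[
|\mathsf Rb|_{1/2}\le C,\qquad\|\mathsf Rg-g\|_\infty\le o(1)|g|_{1/2},\qquad\|\mathsf{GR}g-g\|_\infty\le\tau|g|_{1/2}.
\]
Put $\varrho=\mathsf R\exp(\varepsilon\mathsf Rb)$ and $d\rho=\varrho(x/A)\,dx$. Then $c\le\varrho\le C$ and $\log\mathsf G\varrho=\varepsilon\mathsf Rb+O(\tau)$. Hence
\[
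\phi*\log(\phi*\rho)(x)=\varepsilon b(x/A)+O(\tau)\qquad\text{on }\R^d .
\]

Choose $r>0$ so that the $r$-neighborhood of $E$ lies in $\Omega$. Center the weight $\chi$ at $a\in AE$, and apply Lemma~\ref{lem:coercive} with $\nu=\mu$. By Fubini's theorem, its left side is
\[
\int\chi\,(\phi*u)\,d\delta=\int\chi(x)\big(v(x)-\varepsilon b(x/A)\big)\,d(\mu-\rho)(x)+O(\tau)\le\tau .
\]
Indeed, by \eqref{eq:kkt} the integrand vanishes on $\supp\mu$ and is nonnegative on $B(a,rA)$. The complement of this ball contributes $O(\tau)$ by Lemma~\ref{lem:basic}. Thus $\int\chi(\phi*\delta)^2\le\tau$. Since $\phi*\delta$ has bounded gradient, $|\phi*\delta(a)|\le\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of part (a)]
Let $\delta=\mu-dx$ and $u=\log f$. We use a comparison argument of the kind familiar from viscosity solutions~\cite{cil}. Define
\[
\Phi(\xi)=\liminf_{A\to\infty,\ \xi'\to\xi}\ -A^{-2/3}\log|f(A\xi')-1|^2 .
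\]
This function is lower semicontinuous, with values in $[0,\infty]$. By compactness, it suffices to prove $\Phi\ge(3\pi D/2)^{2/3}$ in the interior of $\Omega$. Fix an interior point $\xi_0$ and numbers $0<r<D(\xi_0)$ and $s>0$, and put
\[
\Psi(\xi)=\Big[\frac{3\pi}2\Big(r-\sqrt{s^2+|\xi-\xi_0|^2}\Big)\Big]_+^{2/3}.
\]
Where $\Psi>0$, it is smooth and $|\nabla\Psi|\sqrt\Psi<\pi$. We show that $\Phi\ge\Psi$. The claim then follows at $\xi_0$ as $s\downarrow0$ and $r\uparrow D(\xi_0)$.

\emph{Step 1: choice of the weight.} Suppose that $\Phi-\Psi$ has a negative minimum, at $\xi^*$. Then $\Psi(\xi^*)>\Phi(\xi^*)\ge0$, so $\xi^*$ is interior to $\Omega$. With $p=\nabla\Psi(\xi^*)$, we have $|p|\sqrt{\Phi(\xi^*)}<\pi$ and
\[
\Phi(\xi)\ge\Phi(\xi^*)+p\cdot(\xi-\xi^*)-C|\xi-\xi^*|^2\qquad\text{on }\R^d .
\]
Take $\eta$ large, translate so that $\xi^*=-p/(2\eta)$, and put $m=\Phi(\xi^*)+\eta|\xi^*|^2$. For large enough $\eta$,
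\begin{equation}\label{eq:touch}
\Phi(\xi)+\eta|\xi|^2\ge m+|\xi-\xi^*|^2,\qquad 2\eta|\xi^*|\sqrt m=|p|\sqrt m<\pi ,
\end{equation}
and the ball $\mathcal B=\{\eta|\xi|^2\le m+1\}$ lies in the interior of $\Omega$. Fix such an $\eta$. Choose $R>|\xi^*|$ and $Q>\sqrt m$ with $\theta_0:=2\eta RQ<\pi$.

\emph{Step 2: the spectrum of $\Theta$ on $W$.} Here $W=\sqrt\chi\,(f-1)$. From now on, $A$ runs through a sequence that realizes $\Phi(\xi^*)$. Then $\|W\|_\infty^2\ge e^{-(m+o(1))A^{2/3}}$. Fourier inversion and \eqref{eq:tails} give, for each fixed multi-index $\alpha$,
\[
\|\partial^\alpha W\|_\infty\le A^C\|W\|+e^{-(Q^2/2-o(1))A^{2/3}} .
\]
Since $Q^2>m$, it follows that
\begin{equation}\label{eq:Wlower}
\|W\|^2\ge e^{-(m+o(1))A^{2/3}},\qquad\|\partial^\alpha W\|_\infty\le A^C\|W\| .
\end{equation}
Call a quantity \emph{negligible} if it is at most $\tau\|W\|$. Fix $R'\in(|\xi^*|,R)$ and a large $L$. By \eqref{eq:touch}, \eqref{eq:Wlower} and compactness, $W$ is uniformly negligible on $R'A\le|y|\le2LA$. The interpolation inequality $\|g\|_{C^j}^2\le C\|g\|_{C^0}\|g\|_{C^{2j}}$ on unit balls shows that each derivative of $W$ is uniformly negligible on $RA\le|y|\le LA$. Beyond $LA$ we use \eqref{eq:tails}.

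So for every fixed $j$, the function $g=\Theta^jW$ has two properties. First, $|y|\nabla g$ has negligible $L^2$ norm on $|y|\ge RA$. Second, by \eqref{eq:tails}, $|k|\hat g$ has negligible $L^2$ norm on $|k|\ge QA^{1/3}$. Hence
\[
\|\Theta g\|\le(2\beta\cdot RA\cdot QA^{1/3}+\beta d)\|g\|+\tau\|W\|,
\]
and by induction $\|\Theta^jW\|\le(\theta_0^j+o(1))\|W\|$. The spectral measures of $\Theta$ for the unit vectors $W/\|W\|$ therefore have bounded second moments, and all their limits are supported in $[-\theta_0,\theta_0]$.

Because $\theta_0<\pi$, we can fix $\lambda>0$ such that $\cos\theta+\lambda\theta\sin\theta\ge\frac12$ on this interval. The spectral theorem gives
\begin{equation}\label{eq:positive}
\big\langle W,(1-i\lambda\Theta)e^{i\Theta}W\big\rangle\ge(\tfrac12-o(1))\|W\|^2 .
\end{equation}
The left side is real, since $W$ is real and $i\Theta$ preserves real functions.

\emph{Step 3: optimality.} Consider
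\[
J=\int(\chi v+\lambda\nabla\chi\cdot\nabla v)\,d(\mu-dx).
\]
By Lemma~\ref{lem:basic} and \eqref{eq:Wlower}, the complement of $A\mathcal B$ contributes at most $A^Ce^{-(m+1)A^{2/3}}=o(\|W\|^2)$ to each integral in this paragraph. On $A\mathcal B$, \eqref{eq:kkt} gives $v=0$ and $\nabla v=0$ at every support point of $\mu$. After integration by parts, the Lebesgue part of $J$ is $-\int(\chi-\lambda\Delta\chi)v$. On $A\mathcal B$ we have $v\ge0$ and $|\Delta\chi|\le CA^{-2/3}\chi$. Therefore $J\le o(\|W\|^2)$.

On the other hand, Fubini's theorem and integration by parts give
\[
J=\langle\sqrt\chi\,u,\ G_1-\lambda G'\rangle .
\]
By part (b), $f\to1$ uniformly on $A\mathcal B$. Together with the same bound outside $A\mathcal B$, this gives $\|\sqrt\chi\,u-W\|=o(\|W\|)$. Lemma~\ref{lem:dilation} with $L>m$ shows that $G_1-\lambda G'$ is within $o(\|W\|)$ of $(1-i\lambda\Theta)e^{i\Theta}W$, which has norm $O(\|W\|)$. So \eqref{eq:positive} yields $J\ge(\frac12-o(1))\|W\|^2$, a contradiction.
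\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:layers}}

Let $\mu^{\rm sc}$ be the normalized scalar optimizer on $[0,2A]$, and put $f_0=\phi*\mu^{\rm sc}$ and $v_0=\phi*\log f_0$. We use three facts about the scalar problem.
\begin{enumerate}
\item[(S1)] If $s\in S_A$ and $s/A$ converges to a point of $(0,1)$, then both gaps adjacent to $s$ have length $(2\pi+o(1))(3\pi s/2)^{-1/3}$ \cite[Thm.~1.2]{fan}.
\item[(S2)] The gaps of $S_A$ decrease from the endpoints toward the center \cite[Prop.~4]{li}.
\item[(S3)] We have $\mu^{\rm sc}(\{0\})\ge c$. Indeed, by \cite[Thm.~1.3]{fan}, $\mu^{\rm sc}\to\mu_\infty$ vaguely and $v_0\to v_\infty$ locally in $C^1$, where $\mu_\infty(\{0\})\,v_\infty'(0)=1$. So $v_0>0$ on a fixed interval $(0,c)$, and $\mu^{\rm sc}(\{0\})\to\mu_\infty(\{0\})>0$.
\end{enumerate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:layers}]
Choose coordinates $x=(x_1,x')$ centered at the given point, so that $\Omega\subset\{\xi_1\ge0\}$ and the two sets agree in $B(0,4r)$ for some $0<r<1$. Put $\mu_0=\mu^{\rm sc}\otimes dx'$, $\delta=\mu-\mu_0$ and $u(y)=\log(f(y)/f_0(y_1))$. Then $\phi*u=v-v_0$.

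\emph{Step 1: the two outputs agree near the facet.} Use the tangential weight $\chi(x)=e^{-\beta|x'|^2}$ with $\eta$ small, and let $\zeta$ be the indicator of $\{y_1\le rA\}$. Theorem~\ref{thm:flat}, applied to both problems, gives $|u|\le\tau$ where $|y_1-rA|\le rA/2$ and $|y'|\le2rA$. Hence $\phi*(\zeta u)=\zeta\,(v-v_0)+O(\tau)$ at the points of $\supp\delta$ with $|x'|\le rA$. Where also $x_1\le rA$, the optimality conditions give
\[
(v-v_0)\,d\delta=-v\,d\mu_0-v_0\,d\mu\le0 .
\]
The region $|x'|>rA$ contributes $O(\tau)$ because of the weight. Thus
\begin{equation}\label{eq:half}
\int\zeta u\;\phi*(\chi\delta)=\int\chi\;\phi*(\zeta u)\,d\delta\le\tau .
\end{equation}
For $y_1\le rA$, Lemma~\ref{lem:basic} and (S3) give $f_0(y_1)\ge c\exp(-\min(y_1,0)^2/2)$. The measures
\[
\nu_{y_1}(dx')=\frac1{f_0(y_1)}\int_{x_1\ge0}\phi(y_1-x_1)\,\mu(dx_1,dx')
\]
on $\R^{d-1}$ are therefore locally bounded, uniformly in $y_1$. Apply Lemma~\ref{lem:coercive} to $\nu_{y_1}$ and $\rho=dx'$, with $\Lambda=C(1+y_1^2)$. Multiply by $f_0(y_1)$, integrate over $y_1\le rA$, and use \eqref{eq:half}. The result is $\int\zeta\chi(f-f_0)^2/f_0\le\tau$. Since $f_0$ and $\nabla(f-f_0)$ are bounded, there are $r_1,c_1>0$ such that
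\begin{equation}\label{eq:agree}
|\phi*\delta|\le e^{-c_1A^{2/3}}\qquad\text{on }B(0,r_1A).
\end{equation}

\emph{Step 2: proof of (a).} Let $h_j$ be the orthonormal Hermite polynomials for $\phi$. Mehler's formula gives
\[
\int h_j(y_1)\,\phi(y)\,\phi(y-x)\,dy=2^{-j/2}h_j(x_1/\sqrt2)\,\phi_2(x).
\]
Let $|a|\le r_1A/2$, and let $p$ be a real polynomial of degree $N$ in one variable. Expand $p^2$ in the basis $h_j(\cdot/\sqrt2)$. The Cauchy--Schwarz inequality, Bessel's inequality and \eqref{eq:agree} give
\begin{equation}\label{eq:moment}
\Big|\int p(x_1-a_1)^2\phi_2(x-a)\,d\delta(x)\Big|\le C\,2^N\|p^2\|_{L^2(\phi_2)}\,e^{-c_1A^{2/3}} .
\end{equation}
Let $Q=\kappa A^{1/3}$ with $\kappa$ small, and let $|a|\le\kappa^3A$ with $a_1\ge0$. By (S1) and (S2), the points of $S_A\cap[0,2\kappa^3A]$ are at least $1/Q$ apart. For a large constant $L$, take
\[
p(t)=\prod_{s\in S_A,\ |s-a_1|\le LQ}\frac{t+a_1-s}Q,\qquad 1\le N\le3LQ^2 .
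\]
Then $|p(t)|\le(L+|t|/Q)^N\le L^{3LQ^2}e^{3Q|t|}$. So the right side of \eqref{eq:moment} is at most $\exp(C_LQ^2-c_1A^{2/3})$, with $C_L$ independent of $\kappa$. In the integral against $\mu_0$, only the layers with $|x_1-a_1|>LQ$ contribute. That integral is therefore at most $e^{-L^2Q^2/8}$ if $L$ is large.

For $|t|\le1$, the $(j+1)$-th nearest zero of $p$ is at distance at least $j/(2Q)$ from $t$. Thus
\[
|p(t)|\ge\frac{\dist(t+a_1,S_A)}Q\cdot\frac{(N-1)!}{(2Q^2)^{N-1}}\ge\frac{\dist(t+a_1,S_A)}Q\,e^{-2Q^2}.
\]
Choosing first $L$ large and then $\kappa$ small, we obtain
\[
\int_{B(a,1)}\dist(x_1,S_A)^2\,d\mu(x)\le e^{-Q^2}.
\]
Let $\mathcal U=B(0,\kappa^3)$. Covering $A(\mathcal U\cap\Omega)$ by $CA^d$ such balls and applying Chebyshev's inequality proves (a).

\emph{Step 3: proof of (b).} The upper bound is Theorem~\ref{thm:flat}(a). Write $q=q(A\xi)$, and note that $D(\xi)=\xi_1$. If the lower bound fails, then for some $0<s<1$ we have $|f-1|\le e^{-(1+2s)^2q^2/2}$ on $B(A\xi,\sqrt A)$ along a sequence of $A$.

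Pick $a\in B(A\xi,1)$ with $a_1\in S_A$, and put $t=(1+s)/(1+2s)$. Let $\tilde\mu$ be the image of $q^de^{-(1-t)|x-a|^2/2}\mu(dx)$ under $z=q(x-a)$. By \eqref{eq:fourier}, $\int g\,d\tilde\mu\to\int g\,dz$ for every Schwartz function $g$ whose Fourier transform is supported in $B(0,1+s)$.

Take a Schwartz function $g\ge0$ with $\int g=1$ and with Fourier transform supported in $B(0,s)$. Then
\[
\int(1-\cos z_1)\,g\,d\tilde\mu\to1,\qquad\int(1+|z|^2)\,g\,d\tilde\mu=O(1).
\]
By (a) and (S1), $1-\cos z_1\to0$ in $\tilde\mu$-measure on every bounded set. The second relation then forces the first integral to tend to $0$, a contradiction.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $h=A^{-2/3}$, and let $P$ be the maximizer in \eqref{eq:cost}. Call a real signed measure $\delta$ \emph{admissible} if it has total mass zero and a bounded density with respect to $P$. For such $\delta$ write
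\[
\delta(g)=\int g(x/A)\,d\delta(x),\qquad[\delta]^2=\int\frac{(\phi*\delta)^2}{\phi*P}.
\]
If $\delta\ne0$, then $0<[\delta]<\infty$. With $T=4\sqrt d$, define
\[
\|g\|_*=\max_{1\le i\le d}\ \sup_{j\ge0}\ \frac{T^j}{(j!)^2}\,\|\partial_i^jg\|_\infty .
\]

\begin{lemma}\label{lem:stable}
With probability at least $1-Ce^{-1/h}$, every admissible $\delta$ and every smooth $g$ supported in $(-\pi,\pi)^d$ satisfy
\[
|\delta(g)|\le Ce^{1/h}\,\|g\|_*\,[\delta].
\]
\end{lemma}
\begin{IEEEproof}
List the sines and cosines in \eqref{eq:b} as $\psi_j$, and let $\sigma_j$ be the corresponding weights $e^{-\sqrt{|k|}}$. The functional $F$ is convex and $1$-Lipschitz in the supremum norm. Define
\[
H_j=\liminf_{n\to\infty}n^2\big(F(\varepsilon b+\psi_j/n)+F(\varepsilon b-\psi_j/n)-2F(\varepsilon b)\big)\ge0 .
\]
A second difference quotient of a convex $1$-Lipschitz function on $\R$ has integral at most $2$. The coefficient of $\psi_j$ in $\varepsilon b$ is independent of the others and has density at most $1/(2\varepsilon\sigma_j)$. Fatou's lemma gives $\E H_j\le1/(\varepsilon\sigma_j)$, and so $\E\sum_j\sigma_j^2H_j\le Ce^{1/h}$. By Markov's inequality, with probability at least $1-Ce^{-1/h}$,
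\begin{equation}\label{eq:H}
H_j\le\sigma_j^{-2}e^{2/h}\qquad\text{for all }j .
\end{equation}

Let $\delta\ne0$ be admissible. For small $|s|$, the measure $P+s\delta$ is an input distribution. By the equality in \eqref{eq:kkt}, its objective value is
\[
F(\varepsilon b)-D_{\rm KL}\big(\phi*(P+s\delta)\,\big\|\,\phi*P\big)\ge F(\varepsilon b)-s^2[\delta]^2 ,
\]
where we bounded relative entropy by the $\chi^2$ divergence. Use $P\pm(\lambda/n)\delta$ as trial inputs for $\varepsilon b\pm\psi_j/n$. This gives $H_j\ge2\lambda\delta(\psi_j)-2\lambda^2[\delta]^2$ for every real $\lambda$, that is, $\delta(\psi_j)^2\le2H_j[\delta]^2$. On the event \eqref{eq:H}, expanding $g$ in its Fourier series gives
\[
|\delta(g)|\le Ce^{1/h}\,[\delta]\sum_k|\hat g(k)|\,e^{\sqrt{|k|}} .
\]
Finally, integration by parts and the inequality $\sup_js^j/j!\ge\frac12e^{s/2}$ give, for $k\ne0$,
\[
|\hat g(k)|\le\|g\|_*\inf_j\frac{(j!)^2}{(T|k|_\infty)^j}\le4\|g\|_*\,e^{-\sqrt{T|k|_\infty}}\le4\|g\|_*\,e^{-2\sqrt{|k|}} .
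\]
So the sum is at most $C\|g\|_*$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
We work on the event of Lemma~\ref{lem:stable}.

\emph{Step 1: test functions.} We use the classical construction of cutoffs by infinite convolution \cite[Thm.~1.3.5]{hor}. Partition $\R^d$ into cubes of side $h$. Convolve the indicator of each cube, in every coordinate, with the uniform distributions on $[-r_n,r_n]$ for all $n\ge1$, where $r_n=2T\min(h^2,n^{-2})$. Since $\sum_nr_n\le6Th$, this gives a smooth partition of unity $(\zeta_\ell)$ whose members have supports of diameter at most $C_1h$. Also,
\[
\|\partial_i^j\zeta_\ell\|_\infty\le\prod_{n\le j}r_n^{-1}=\frac{(j!)^2}{(2T)^j}\prod_{n\le j}\max\big(1,(hn)^{-2}\big)\le\frac{(j!)^2}{(2T)^j}\,e^{2/h}.
\]
Keep the at most $Ch^{-d}$ functions whose supports meet $\Omega$, and pick $a_\ell\in\Omega\cap\supp\zeta_\ell$. For a multi-index $\alpha$, put
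\[
g_{\ell,\alpha}(\xi)=\zeta_\ell(\xi)\,(\xi-a_\ell)^\alpha .
\]
On $\supp\zeta_\ell$, Cauchy's estimate with radius $C_1h$ gives
\[
|\partial_i^j(\xi-a_\ell)^\alpha|\le\frac{j!}{(C_1h)^j}\,(2C_1h)^{|\alpha|}\le\frac{(j!)^2}{(2T)^j}\,e^{C/h}\,(2C_1h)^{|\alpha|}.
\]
Since $\sum_n\binom jn(n!)^2((j-n)!)^2\le2^j(j!)^2$, Leibniz's rule yields $\|g_{\ell,\alpha}\|_*\le e^{C/h}(2C_1h)^{|\alpha|}$. By Lemma~\ref{lem:stable}, every admissible $\delta$ satisfies
\begin{equation}\label{eq:test}
|\delta(g_{\ell,\alpha})|\le e^{C/h}\,(2C_1h)^{|\alpha|}\,[\delta].
\end{equation}

\emph{Step 2: expansion of the channel.} Let $\mathcal H$ be the $L^2$ space with weight $1/(\phi*P)$, so that $[\delta]=\|\phi*\delta\|_{\mathcal H}$. By Lemma~\ref{lem:basic}, the ball $B_\ell=B(Aa_\ell,R_0)$ has $P(B_\ell)\ge cA^{-d}$. Jensen's inequality gives
\[
\frac1{\phi*P(y)}\le\frac1{P(B_\ell)^2}\int_{B_\ell}\frac{dP(x)}{\phi(y-x)} .
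\]
For $z\in\mathbb C^d$ and $x\in\R^d$, we have $\int|\phi(y-z)|^2/\phi(y-x)\,dy=e^{|z-x|^2}$. Since $A^2h^2=1/h$, it follows that $\|\phi(\cdot-A\xi)\|_{\mathcal H}\le e^{C/h}$ for all $\xi$ in the complex polydisc of radius $4C_1h$ about $a_\ell$. By Cauchy's formula, the Taylor expansion
\begin{equation}\label{eq:taylor}
\phi(y-A\xi)=\sum_\alpha t_{\ell,\alpha}(y)\,(\xi-a_\ell)^\alpha\qquad\text{has}\qquad\|t_{\ell,\alpha}\|_{\mathcal H}\le e^{C/h}\,(4C_1h)^{-|\alpha|}.
\end{equation}

\emph{Step 3: counting.} Let $N=\lceil L/h\rceil$, where $L$ is a large constant. The number of pairs $(\ell,\alpha)$ with $|\alpha|\le N$ is at most $Ch^{-d}(N+1)^d=O(A^{4d/3})$. Suppose that $\supp P$ has more points than there are pairs. Then the dimension of $L^\infty(P)$ exceeds the number of pairs. So some $\delta\ne0$, with bounded density with respect to $P$, satisfies $\delta(g_{\ell,\alpha})=0$ for all of them. Since $\sum_\ell g_{\ell,0}=1$ on $\Omega$, this $\delta$ has total mass zero and is admissible. By \eqref{eq:taylor},
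\[
\phi*\delta=\sum_\ell\sum_{|\alpha|>N}\delta(g_{\ell,\alpha})\,t_{\ell,\alpha}.
\]
Taking norms in $\mathcal H$ and using \eqref{eq:test}, we get
\[
[\delta]\le Ch^{-d}e^{C/h}\sum_{|\alpha|>N}2^{-|\alpha|}\,[\delta],
\]
where $C$ does not depend on $L$. For large $L$ the right side is less than $[\delta]$, which is impossible. Hence $K_{A,\varepsilon}=O(A^{4d/3})$.
\end{IEEEproof}

\end{document}
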